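\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\hl}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Wallach sets without symmetry]{Wallach sets and the tensor product of Hilbert modules on domains without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the Bergman kernel of a bounded domain $\Omega\subset\C^m$ which is convex, strongly pseudoconvex or, more generally, uniformly squeezing. We prove that for large $t$ the power $B^t$ is non-negative definite whenever it is single valued. Thus the Wallach set of $B$ contains a half line if and only if $B$ has a logarithm. For convex domains, the threshold depends only on $m$. The result follows from a general criterion involving only the values of a kernel at pairs of points. For large $\alpha,\beta$, we then identify, up to similarity, every piece in the decomposition of $(\hl,B^\alpha)\otimes(\hl,B^\beta)$ along the diagonal: the $k$th piece is a Bergman module of symmetric $k$-forms. Finally, we show that these pieces are cut out by bidifferential operators of Rankin--Cohen type exactly when $\Omega$ is symmetric.
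\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert modules}
A sesqui-analytic non-negative definite kernel $K$ on a domain $\Omega\subset\C^m$ determines a Hilbert space $(\hl,K)$ of holomorphic functions. We write $K\succeq0$ for such a kernel, and $K_1\preceq K_2$ if $K_2-K_1\succeq 0$. When multiplication by each coordinate function is bounded, $(\hl,K)$ is a Hilbert module over the polynomial ring. Two Hilbert modules are \emph{isomorphic} if a unitary operator intertwines the module actions, and \emph{similar} if a bounded invertible operator does so.

The tensor product $\cM=(\hl,K_1)\otimes(\hl,K_2)$ consists of holomorphic functions $f(z,\zeta)$ on $\Omega\times\Omega$. Let $\cA_{-1}=\cM$, and let $\cA_k$ be the submodule of functions whose $\zeta$-derivatives of order at most $k$ vanish on the diagonal. Then
$$\cM=\bigoplus_{k\geq0}\cS_k,\qquad \cS_k=\cA_{k-1}\ominus\cA_k,$$
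and each $\cS_k$ is a module under the compressed action. This is the analogue of the Clebsch--Gordan decomposition for Hilbert modules. For a module $\mathcal N$ of functions on $\Omega$, let $\iota_\star\mathcal N$ be the same space with a polynomial $p(z,\zeta)$ acting as multiplication by $p(z,z)$.

Let $K$ be a scalar sesqui-analytic function with $K(z,z)>0$. Call $t>0$ \emph{admissible} if $K(z,z)^t$ extends to a sesqui-analytic function $K^t$ on $\Omega\times\Omega$. In that case $|K^t|=|K|^t$. The periods of $\log K$ on the complement of the zero set of $K$ form a group $2\pi iq\mathbb Z$, where $q\geq0$ is an integer. By Riemann's extension theorem, $t$ is admissible exactly when $tq\in\mathbb Z$. We say that $K$ \emph{has a logarithm} if $q=0$. For simply connected $\Omega$, this means that $K$ has no zeros.

Write $\partial_i=\partial/\partial z_i$ and $\bar\partial_j=\partial/\partial\bar w_j$. Let $E_k$ be the space of symmetric tensors in $(\C^m)^{\otimes k}$, with $E_0=\C$. Off the zero set of $K$, put
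$$\cK(z,w)=\big(\partial_i\bar\partial_j\log K(z,w)\big)_{i,j=1}^m,\qquad \cK_k=\cK^{\otimes k}\big|_{E_k}.$$
In this notation, two known descriptions of the modules $\cS_k$ read as follows.

\begin{theorem}[Ferguson--Rochberg \cite{FR}]
Let $K=(1-z\bar w)^{-1}$ on the unit disc, $K_1=K^\alpha$ and $K_2=K^\beta$, where $\alpha,\beta>0$. For every $k$, the module $\cS_k$ is isomorphic to $\iota_\star(\hl,K^{\alpha+\beta}\cK_k)$.
\end{theorem}

\begin{theorem}[Ghara--Misra {\cite[Theorem 3.5]{GM}}]
Let $K_1=K^\alpha$ and $K_2=K^\beta$ be non-negative definite kernels on a bounded domain, with bounded coordinate multipliers. Then $\cS_1$ is isomorphic to $\iota_\star(\hl,K^{\alpha+\beta}\cK)$.
\end{theorem}

On bounded symmetric domains, representation theory describes all the pieces \cite{PZ}. The description of $\cS_k$, $k\geq2$, on other domains is the question left open in \cite{GM}.

\subsection{The Wallach set}
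Following \cite{GM}, the \emph{Wallach set} $\cW(K)$ consists of the admissible $t$ with $K^t\succeq0$. The \emph{generalized Wallach set} $G\cW(K)$ consists of the $t$ with $K^t\cK\succeq0$. If $K\succeq0$, then $\cW(K)$ contains the positive integers. It may contain nothing else even when $K$ has a logarithm, as $1+z\bar w$ on the disc shows.

For the Bergman kernel of a bounded symmetric domain, the Wallach set is a half line together with a finite set \cite{VR,FK}. Vector valued versions are studied in \cite{MU,Cl}. A half line is also present for bounded homogeneous domains \cite{Gi,LM}, and for certain kernels on Hartogs domains over symmetric ones \cite{LZ}. All of these results rest on a large group of automorphisms or on an explicit formula. We know of no earlier result of this kind for general convex or strongly pseudoconvex domains.

Let $\B$ be the unit ball of $\C^m$. A bounded domain $\Omega$ is \emph{uniformly squeezing} with constant $s>0$ if, for each $x\in\Omega$, there is an injective holomorphic map
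$$F_x:\Omega\to\B,\qquad F_x(x)=0,\qquad s\B\subset F_x(\Omega).$$
Such domains are pseudoconvex \cite{Ye}. They include:
\begin{itemize}
\item bounded convex domains, with $s$ depending only on $m$ \cite{NA};
\item bounded strongly pseudoconvex domains with $C^2$ boundary \cite{DGZ};
\item bounded homogeneous domains, bounded domains covering a compact manifold, and Teichm\"uller spaces \cite{Ye}.
\end{itemize}

When $\cK(z,z)>0$, put $d\mu(z)=\det\cK(z,z)\,dV(z)$, where $dV$ is Lebesgue measure. For $\sigma:\Omega\to E_k$, put
$$|\sigma(z)|_{t,k}^2=K(z,z)^{-t}\big\langle\cK_k(z,z)^{-1}\sigma(z),\sigma(z)\big\rangle,\qquad
\|\sigma\|^2=\Big(\frac t\pi\Big)^m\int_\Omega|\sigma|_{t,k}^2\,d\mu .$$
Let $A_{t,k}$ be the Hilbert space of holomorphic $\sigma$ of finite norm. It is a weighted Bergman space of symmetric $k$-forms. In the next three theorems, $K$ is the Bergman kernel $B$ of a uniformly squeezing domain $\Omega$ with constant $s$.

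\begin{theorem}\label{main1}
There is $t_0=t_0(m,s)$ such that every admissible $t\geq t_0$ belongs to $\cW(B)$ and to $G\cW(B)$. For these $t$, we have $(\hl,B^t)=A_{t,0}$ with equivalent norms. In particular, $\cW(B)$ contains a half line if and only if $B$ has a logarithm. If $\Omega$ is convex, then $t_0$ depends only on $m$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\alpha,\beta\geq t_0$ be admissible, and let $\cM=(\hl,B^\alpha)\otimes(\hl,B^\beta)$. For every $k\geq0$, the module $\cS_k$ is similar to $\iota_\star A_{\alpha+\beta,k}$. If $\alpha+\beta$ exceeds a constant depending on $m,s,k$, then $\cS_k$ is similar to $\iota_\star(\hl,B^{\alpha+\beta}\cK_k)$.
\end{theorem}

The similarity is implemented by the normal derivative
$$(\cR_kf)(z)=\Big(\frac{\partial^kf}{\partial\zeta_{i_1}\cdots\partial\zeta_{i_k}}(z,z)\Big)_{i_1,\ldots,i_k}\in E_k,\qquad f\in\cA_{k-1}.$$
Call $\cS_k$ \emph{local} if, for every $w$, the vector $(\cR_kP_{\cS_k}f)(w)$ depends only on the $k$-jet of $f\in\cM$ at $(w,w)$. On the disc, the resulting bidifferential operators are the Rankin--Cohen brackets. The piece $\cS_0$ is always local, and so is $\cS_1$ by \cite[Section 3]{GM}. The next theorem explains why that construction stops at $k=1$.

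\begin{theorem}\label{main3}
In the setting of Theorem \ref{main2}, the following are equivalent: {\rm(i)} $\cS_2$ is local; {\rm(ii)} every $\cS_k$ is local; {\rm(iii)} $\Omega$ is symmetric.
\end{theorem}

In Section 2, we introduce tame kernels. In Section 3, we prove that the large powers of any tame kernel are non-negative definite, and we realize the corresponding Hilbert spaces. This is a non-compact, real exponent counterpart of the theorem of Catlin and D'Angelo \cite{CD} on high integer powers of Hermitian algebraic metrics. The idea of treating a power of the kernel as an approximate Bergman projection comes from their work and from \cite{En,BBS}. Here it is carried out uniformly on the domain, with no boundary regularity.

Section 4 contains the proof of Theorem \ref{main1} and an application to hyperbolic polynomials. In Section 5, we prove Theorem \ref{main2} by H\"ormander's method with a singular weight. For the extension of jets in general, see \cite{Po}. The particular weight used here makes the threshold $t_0$ independent of $k$. Theorem \ref{main3} is proved in Section 6.

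\section{A class of sesqui-analytic kernels}

Let $K$ be sesqui-analytic on a domain $\Omega\subset\C^m$, not necessarily bounded, with $K(z,z)>0$. We do not assume that $K\succeq0$. Put
$$\psi(z,w)=\frac{|K(z,w)|^2}{K(z,z)K(w,w)}.$$
The function $-\log\psi$ is Calabi's diastasis \cite{Ca}.

\begin{definition}\label{tame}
The kernel $K$ is \emph{tame} with constant $N\geq1$ if, for each $x\in\Omega$, there are an injective holomorphic map $\Phi:\B\to\Omega$ with $\Phi(0)=x$ and a zero-free holomorphic function $\theta$ on $\B$ such that
\begin{itemize}
\item[(i)] $N^{-1}\leq|\theta(u)|^2K(\Phi u,\Phi u)\leq N$ for $u\in\B$;
\item[(ii)] $\psi(x,\Phi u)\leq e^{-|u|^2/N}$ for $u\in\B$, and $\psi(x,y)\leq e^{-1/N}$ for $y\notin\Phi(\B)$;
\item[(iii)] $\int_\Omega\psi(x,y)^N\,d\mu(y)\leq N$.
\end{itemize}
\end{definition}

Condition (ii) gives $\psi\leq1$ and $\cK(x,x)>0$, so $\mu$ is a positive measure. For a holomorphic chart $\Psi$, write
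$$\cK^\Psi(u,v)=\Psi'(u)^{\rm tr}\,\cK(\Psi u,\Psi v)\,\overline{\Psi'(v)},\qquad
\sigma^\Psi(u)=\big(\Psi'(u)^{\rm tr}\big)^{\otimes k}\sigma(\Psi u).$$
The measure $\mu$ and the length $|\sigma|_{t,k}$ may be computed in any chart using these pull-backs.

\begin{lemma}\label{chart}
Assume {\rm(i)} and {\rm(ii)}. There are $r,c,C>0$, depending only on $m$ and $N$, with the following property. For each $x\in\Omega$, there is an injective holomorphic map $\Psi:2r\B\to\Omega$ with $\Psi(0)=x$ such that
\begin{equation}\label{normal}
K(\Psi u,\Psi v)=\vartheta(u)\,e^{L(u,v)}\,\overline{\vartheta(v)},\qquad \vartheta(u)=\frac{K(\Psi u,x)}{K(x,x)^{1/2}}\neq0.
\end{equation}
Here $L$ is sesqui-analytic, $|L|\leq C$ and $L(u,0)=0$. Moreover, with $D(u)=L(u,u)=-\log\psi(x,\Psi u)$:
\begin{itemize}
\item[(a)] $\big|D(u)-|u|^2\big|\leq C|u|^3\leq\frac1{10}|u|^2$ for $u\in r\B$;
\item[(b)] $\|\cK^\Psi(u,v)-I\|\leq C(|u|+|v|)\leq\frac12$ for $u,v\in r\B$;
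\item[(c)] $\psi(x,y)\leq e^{-c}$ for $y\notin\Psi(\frac r2\B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde K(u,v)=\theta(u)K(\Phi u,\Phi v)\overline{\theta(v)}$. Since $\psi\leq1$, we have $|\tilde K|\leq N$, while $\tilde K(0,0)\geq1/N$. By the Cauchy estimates, $|\tilde K/\tilde K(0,0)-1|\leq\frac12$ on a neighbourhood of $(0,0)$ depending only on $m,N$. On this neighbourhood, the function
$$L_0(u,v)=\log\tilde K(u,v)-\log\tilde K(u,0)-\log\tilde K(0,v)+\log\tilde K(0,0)$$
is uniformly bounded, and it vanishes when $u=0$ or $v=0$. Hence
$$L_0(u,v)=\langle Hu,v\rangle+O\big(|u||v|(|u|+|v|)\big).$$
Here $N^{-1}I\leq H\leq CI$, by (ii) and the Cauchy estimates. Put $\Psi(u)=\Phi(H^{-1/2}u)$ and $L(u,v)=L_0(H^{-1/2}u,H^{-1/2}v)$. Then $\cK^\Psi=(\partial_i\bar\partial_jL)$, so (a) and (b) hold once $r$ is small. Part (c) follows from (ii) and the bounds on $H$.
\end{proof}

We call $\Psi$ a \emph{normal chart} at $x$. Below, the value of $C$ may change from line to line.

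\begin{lemma}\label{schur}
Let $K$ be tame and $a\geq2N$. Then $\int_\Omega\psi(x,y)^a\,d\mu(y)\leq Ca^{-m}$ for all $x$. The integral operator with kernel $\psi^a$ has norm at most $Ca^{-m}$ on $L^2(\mu)$.
\end{lemma}

\begin{proof}
By (a) and (b), the integral over $\Psi(r\B)$ is at most $2^m\int_{\C^m}e^{-a|u|^2/2}\,dV$. By (c) and (iii), the rest is at most $Ne^{-c(a-N)}\leq Ne^{-ca/2}$. Since $\psi$ is symmetric, the second assertion follows from Schur's test.
\end{proof}

The main positivity result of \cite{GM} controls the curvature away from the diagonal.

\begin{lemma}\label{curv}
Let $\Omega$ be bounded, $K\succeq0$ and $\cK(z,z)>0$. Whenever $K(x,y)\neq0$,
$$\big\|\cK(x,x)^{-1/2}\cK(x,y)\cK(y,y)^{-1/2}\big\|\leq\psi(x,y)^{-1}.$$
\end{lemma}

\begin{proof}
By \cite[Corollary 2.4]{GM}, we have $\mathbb K:=K^2\cK\succeq0$. The Cauchy--Schwarz inequality gives $\|\mathbb K(x,x)^{-1/2}\mathbb K(x,y)\mathbb K(y,y)^{-1/2}\|\leq1$, which is the assertion.
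\end{proof}

\section{Realization of $(\hl,K^t\cK_k)$}

In this section, $K$ is tame and $k\geq0$ is fixed. If $k\geq1$, we also assume that $\Omega$ is bounded and $K\succeq0$. Constants depend only on $m,N,k$. Let $t\geq8(N+k)$ be admissible, and put $Q=K^t\cK_k$. We abbreviate $|\cdot|_{t,k}$ to $|\cdot|_*$. By Lemma \ref{curv}, which is not needed when $k=0$,
\begin{equation}\label{Qbound}
\big\|Q(x,x)^{-1/2}Q(x,y)Q(y,y)^{-1/2}\big\|\leq\psi(x,y)^{t/2-k}.
\end{equation}
In particular, $Q$ is locally bounded, so it extends sesqui-analytically across the zeros of $K$.

By \eqref{Qbound} and Lemma \ref{schur}, the formula
$$(T\sigma)(x)=\Big(\frac t\pi\Big)^m\int_\Omega Q(x,y)Q(y,y)^{-1}\sigma(y)\,d\mu(y)$$
defines a bounded self-adjoint operator on the $L^2$ space containing $A_{t,k}$. The same estimates show that, for $\eta\in E_k$, the function $Q(\cdot,x)\eta$ lies in $A_{t,k}$ with norm locally bounded in $x$. It therefore depends anti-holomorphically on $x$ as a vector of $A_{t,k}$. Since
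\begin{equation}\label{pair}
\langle(T\sigma)(x),\eta\rangle=\langle\sigma,Q(\cdot,x)\eta\rangle,
\end{equation}
the operator $T$ maps $A_{t,k}$ into itself.

\begin{proposition}\label{approx}
For $\sigma\in A_{t,k}$, we have $\|T\sigma-\sigma\|\leq Ct^{-1/2}\|\sigma\|$.
\end{proposition}

\begin{proof}
Fix $x$ and a normal chart $\Psi$ at $x$. Split $(T\sigma)(x)=I_1+I_2$, where $I_1$ is the integral over $\Psi(r\B)$. By \eqref{Qbound} and Lemma \ref{chart}(c),
\begin{equation}\label{far}
|I_2|_*\leq t^me^{-c(t/4-k)}\int_\Omega\psi^{t/4}|\sigma|_*\,d\mu\leq Ct^{m-1/2}\int_\Omega\psi^{t/4}|\sigma|_*\,d\mu,
\end{equation}
where $\psi=\psi(x,\cdot)$.

To treat $I_1$, put $\tilde\sigma=\vartheta^{-t}\sigma^\Psi$, using the branch of $\vartheta^t$ that is positive at $0$. This function is holomorphic on $2r\B$. By \eqref{normal} and Lemma \ref{chart}(b),
\begin{equation}\label{size}
|\tilde\sigma(u)|\leq Ce^{tD(u)/2}\,|\sigma(\Psi u)|_*,\qquad u\in r\B.
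\end{equation}
The map $U=K(x,x)^{-t/2}(\Psi'(0)^{\rm tr})^{\otimes k}$ carries the length $|\cdot|_*$ at $x$ to the Euclidean length, and $U\sigma(x)=\tilde\sigma(0)$. Substituting \eqref{normal} in the integral gives
$$UI_1=\Big(\frac t\pi\Big)^m\int_{r\B}e^{-tD(u)}M(u)\tilde\sigma(u)\,dV(u),$$
where
$$M(u)=\cK^\Psi_k(0,u)\,\cK_k^\Psi(u,u)^{-1}\det\cK^\Psi(u,u)=I+O(|u|).$$
On the other hand, the mean value property gives
$$\Big(\frac t\pi\Big)^m\int_{r\B}e^{-t|u|^2}\tilde\sigma(u)\,dV(u)=(1-\varepsilon_t)\,\tilde\sigma(0),\qquad0\leq\varepsilon_t\leq Ct^{-1/2}.$$
By Lemma \ref{chart}(a), we have $|u|^2\geq\frac78D(u)$ and $D(u)\geq\frac12|u|^2$. Therefore
$$\big\|e^{-tD}M-e^{-t|u|^2}I\big\|\leq C\big(|u|+t|u|^3\big)e^{-7tD/8}\leq Ct^{-1/2}e^{-3tD/4}.$$
Combine this with \eqref{size} and \eqref{far}, and note that $dV\leq2^md\mu$ in the chart. We obtain
$$|(T\sigma)(x)-\sigma(x)|_*\leq Ct^{-1/2}\Big(|\sigma(x)|_*+t^m\int_\Omega\psi(x,y)^{t/4}|\sigma(y)|_*\,d\mu(y)\Big).$$
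Lemma \ref{schur}, with $a=t/4$, finishes the proof.
\end{proof}

\begin{theorem}\label{general}
Let $K$ be tame with constant $N$, and let $k\geq0$. If $k\geq1$, assume that $\Omega$ is bounded and $K\succeq0$. Let $R_{t,k}$ be the reproducing kernel of $A_{t,k}$. There are $\tau_k$ and $C$, depending only on $m,N,k$, such that $C\tau_k^{-1/2}\leq\frac12$ and
$$(1-Ct^{-1/2})\,R_{t,k}\preceq K^t\cK_k\preceq(1+Ct^{-1/2})\,R_{t,k}$$
for every admissible $t\geq\tau_k$. In particular, $K^t\cK_k\succeq0$, and $(\hl,K^t\cK_k)=A_{t,k}$ with equivalent norms.
\end{theorem}

\begin{proof}
Take $C$ from Proposition \ref{approx}, and let $\tau_k=\max\{8(N+k),4C^2\}$. Setting $\sigma=R_{t,k}(\cdot,w)\xi$ in \eqref{pair} gives
$$\langle Q(z,w)\xi,\eta\rangle=\big\langle TR_{t,k}(\cdot,w)\xi,R_{t,k}(\cdot,z)\eta\big\rangle .$$
On $A_{t,k}$, the self-adjoint operator $T$ lies between $1-Ct^{-1/2}$ and $1+Ct^{-1/2}$. This proves the two inequalities. Kernels that dominate each other up to constants determine the same space, with equivalent norms.
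\end{proof}

\section{The Wallach set}

\subsection{The Bergman kernel of a uniformly squeezing domain}

\begin{proposition}\label{bergman}
Let $\Omega$ be uniformly squeezing with constant $s$. Its Bergman kernel $B$ is tame, with a constant depending only on $m,s$. Moreover,
\begin{equation}\label{measure}
C^{-1}B(z,z)\,dV\leq d\mu\leq C\,B(z,z)\,dV,
\end{equation}
and the normal chart at $x$ can be chosen so that $|F_x(\Psi u)|\geq C^{-1}|u|$.
\end{proposition}

\begin{proof}
Put $\Phi(u)=F_x^{-1}(su/2)$ and $\theta=\det\Phi'$. Let $B_x$ be the Bergman kernel of $F_x(\Omega)$. Then
$$|\theta(u)|^2B(\Phi u,\Phi u)=(s/2)^{2m}B_x(su/2,su/2).$$
On the diagonal, $B_x$ lies between the Bergman kernels of $\B$ and $s\B$. This gives condition (i).

For $y\neq x$, let $h=\langle F_x(\cdot),F_x(y)\rangle/|F_x(y)|$. Multiplication by $h$ is a contraction $M_h$ on the Bergman space. The normalized kernel functions $k_x,k_y$ satisfy $M_h^*k_x=0$ and $M_h^*k_y=|F_x(y)|k_y$. Hence
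$$|F_x(y)|^2=\big\|M_h^*\big(k_y-\langle k_y,k_x\rangle k_x\big)\big\|^2\leq1-\psi(x,y).$$
This gives condition (ii).

The proof of Lemma \ref{chart} now applies, and its matrix $H$ is bounded above and below. The estimate for $F_x(\Psi u)=\frac s2H^{-1/2}u$ follows. So does \eqref{measure}, because
$$\frac{\det\cK(x,x)}{B(x,x)}=\frac{\det H}{|\theta(0)|^2B(x,x)}.$$
Finally, the reproducing property says that $\int_\Omega\psi(x,y)B(y,y)\,dV(y)=1$. Together with \eqref{measure} and $\psi\leq1$, this gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{general} with $k=0$ and $k=1$, and put $t_0=\max\{\tau_0,\tau_1\}$. If $B$ has a logarithm, every $t>0$ is admissible. Otherwise, the admissible numbers form a discrete set. For convex domains, $s$ can be chosen to depend only on $m$ \cite{NA}.
\end{proof}

\begin{corollary}
For each $m$ there is a constant $t_0(m)$ such that, for every bounded convex domain in $\C^m$, the set $\cW(B)\cap[t_0,\infty)$ is
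\begin{itemize}
\item[(a)] all of $[t_0,\infty)$, if $B$ has no zeros;
\item[(b)] equal to $\frac1q\mathbb Z\cap[t_0,\infty)$ for some positive integer $q$, if $B$ has a zero.
\end{itemize}
\end{corollary}

\begin{remark}
Both cases occur. Case (a) holds for all $C^\infty$-small perturbations of the ball \cite{GK}, and convex domains whose Bergman kernel has zeros are constructed in \cite{BFS}. In Calabi's language \cite{Ca}, case (a) says that every large real multiple of the Bergman metric is induced by a holomorphic map into infinite dimensional projective space.

Theorem \ref{main1} gives no information below $t_0$, where the isolated points of the classical Wallach sets lie. We have not tried to optimize $t_0$.
\end{remark}

\subsection{Hyperbolic polynomials}
Theorem \ref{general} also applies to kernels that are not known in advance to have any non-negative definite power. Let $p$ be a real homogeneous hyperbolic polynomial on $\R^m$, positive on its open hyperbolicity cone $\Lambda$. Assume that $\Lambda$ contains no line. Scott and Sokal \cite{SS} asked whether some negative power of $p$ must be completely monotone, and this is conjectured in \cite{MSUZ}. We believe that a solution was announced in 2026, although we have not been able to consult it. We therefore claim no priority for the next corollary.

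\begin{corollary}
There is a constant $t(m)$, independent of $p$ and its degree, such that for $t\geq t(m)$ the function $p^{-t}$ on $\Lambda$ is the Laplace transform of a positive measure on the dual cone.
\end{corollary}

\begin{proof}
For $b\in\Lambda$ and $h\in\R^m$, we have $p(b+\tau h)=p(b)\prod_j(1+\tau\lambda_j)$ with real $\lambda_j$. Let $G(b)$ be the Hessian of $-\log p$ at $b$, and put
$$\|h\|_b^2=\langle G(b)h,h\rangle=\sum_j\lambda_j^2.$$
This is a norm because $\Lambda$ contains no line. We use the known monotonicity $G(b+b')\leq G(b)$ for $b\in\Lambda$ and $b'\in\overline\Lambda$ \cite{Gu}.

On $\Omega=\Lambda+i\R^m$, put $K(z,w)=p(z+\bar w)^{-1}$. It has a logarithm, and $\cK(z,z)=G(2x)$ for $z=x+iy$. We show that $K$ is tame. At $z$, use the chart $\Phi(u)=z+\frac14G(2x)^{-1/2}u$. Since $|\log(1+\lambda)-\lambda|\leq\lambda^2$ for $|\lambda|\leq\frac12$, condition (i) holds with $\theta$ the exponential of an affine function.

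Let $w=x'+iy'$, $b=x+x'$ and $h=x-x'$. The numbers $\lambda_j$ attached to $b,h$ lie in $(-1,1)$. Put $\ell=-\sum_j\log(1-\lambda_j^2)$, so that $\ell\geq\|h\|_b^2$. Then
\begin{equation}\label{hyp1}
\psi(z,w)=\frac{p(b+h)\,p(b-h)}{|p(b+i(y-y'))|^2}\leq\frac{e^{-\ell}}{1+\|y-y'\|_b^2}.
\end{equation}
With $\lambda=\max_j|\lambda_j|$, we have $\lambda b\pm h\in\overline\Lambda$ and $1-\lambda\geq e^{-\ell}/2$. Monotonicity and homogeneity of $G$ give
\begin{equation}\label{hyp2}
\tfrac14G(b)\leq G(b\pm h)\leq4e^{2\ell}G(b).
\end{equation}
Note that $b+h=2x$ and $b-h=2x'$. Treating the cases $\ell\geq1$ and $\ell<1$ separately, we obtain condition (ii) from \eqref{hyp1} and \eqref{hyp2}.

For (iii), integrate \eqref{hyp1} first in $y'$ and then use \eqref{hyp2}:
\begin{align*}
\int_\Omega\psi(z,w)^{4m+2}\,d\mu(w)&\leq C\int_\Lambda e^{-(4m+2)\ell}\,\frac{\det G(2x')}{\det G(b)^{1/2}}\,dx'\\
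&\leq C\int_\Lambda e^{-(2m+2)\ell}\det G(2x)^{1/2}\,dx'.
\end{align*}
By \eqref{hyp2}, $1+\|x-x'\|_{2x}\leq3e^{2\ell}$. So the last integral is bounded in terms of $m$ alone.

Theorem \ref{general} now gives $K^t\succeq0$ for $t\geq t(m)$. Hence $y\mapsto p(x+iy)^{-t}$ is a positive definite function on $\R^m$. By \cite{Ga}, $p^{-t}$ is the Laplace transform of a distribution supported in the dual cone. By Bochner's theorem, this distribution is a positive measure.
\end{proof}

\section{Description of the Hilbert modules $\cS_k$}

Let $\Omega$ be uniformly squeezing, let $K=B$, and let $\alpha,\beta\geq t_0$ be admissible. Note that $t_0\geq 2$. By Theorem \ref{main1}, the module $\cM$ is, up to an equivalent norm, the space of holomorphic functions on $\Omega\times\Omega$ that are square integrable for
$$d\nu(z,\zeta)=B(z,z)^{-\alpha}B(\zeta,\zeta)^{-\beta}\,d\mu(z)\,d\mu(\zeta).$$
Fix $k\geq0$. In this section, constants may depend on $\Omega,\alpha,\beta,k$, but not on points of $\Omega$.

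\begin{lemma}\label{bounded}
The map $\cR_k:\cA_{k-1}\to A_{\alpha+\beta,k}$ is bounded.
\end{lemma}

\begin{proof}
Let $f\in\cA_{k-1}$, and let $\Psi$ be a normal chart at $z$. The derivatives of order less than $k$ of $g(v)=\vartheta(v)^{-\beta}f(z,\Psi v)$ vanish at $0$. Its $k$th derivative at $0$ is therefore $\vartheta(0)^{-\beta}(\cR_kf)^\Psi(0)$, whose Euclidean length is $|\cR_kf(z)|_{\beta,k}$. The Cauchy estimates and \eqref{normal} give
$$|\cR_kf(z)|^2_{\beta,k}\leq C\int_{r\B}|g|^2\,dV\leq C\int_\Omega|f(z,\zeta)|^2B(\zeta,\zeta)^{-\beta}\,d\mu(\zeta).$$
Multiply by $B(z,z)^{-\alpha}$ and integrate against $d\mu(z)$.
\end{proof}

To prove that $\cR_k$ is onto, we first construct a smooth extension. Where $B(\zeta,z)\neq0$, define $\xi=\xi(z,\zeta)\in\C^m$ by
$$\sum_i\xi_i\,\cK_{ij}(z,z)=(\bar\partial_j\log B)(\zeta,z)-(\bar\partial_j\log B)(z,z),\qquad1\leq j\leq m.$$
The vector $\xi$ transforms as a tangent vector at $z$. It is unchanged if $B(z,w)$ is multiplied by $h(z)\overline{h(w)}$, with $h$ holomorphic and zero-free. Also, $\xi=\zeta-z+O(|\zeta-z|^2)$ locally.

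Let $c$ be as in Lemma \ref{chart}. Choose a smooth function $\chi$ equal to $1$ on $[0,c/3]$ and to $0$ on $[2c/3,\infty]$. For $\sigma\in A_{\alpha+\beta,k}$, put
$$f_1(z,\zeta)=\frac{\chi\big(-\log\psi(z,\zeta)\big)}{k!}\,\frac{B^\beta(\zeta,z)}{B(z,z)^\beta}\;\sigma(z)\big[\xi(z,\zeta)^{\otimes k}\big],$$
where the brackets denote the bilinear pairing of tensors. This is a smooth function on $\Omega\times\Omega$. We measure forms on $\Omega\times\Omega$ in the product Bergman metric.

\begin{lemma}\label{smooth}
Let $\Psi$ be a normal chart at $z$. The function $f_1$ vanishes near $(z,\zeta)$ unless $\zeta=\Psi v$ with $|v|<r/2$. At such a point,
$$|f_1|^2\leq Cb,\qquad|\bar\partial f_1|^2\leq Cb\,|v|^{2k+2},$$
where $b=B(z,z)^\alpha B(\zeta,\zeta)^\beta\,|\sigma(z)|^2_{\alpha+\beta,k}$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{chart}(c). Keep the chart fixed, and put $\tilde\sigma=\vartheta^{-\alpha-\beta}\sigma^\Psi$. For $u,v,u'\in r\B$, define $\tilde\xi$ and $W$ by
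\begin{gather*}
\sum_i\tilde\xi_i\,\cK^\Psi_{ij}(u,u')=\bar\partial_jL(v,u')-\bar\partial_jL(u,u'),\\
W(u,v;u')=e^{\beta(L(v,u')-L(u,u'))}\,\tilde\xi^{\otimes k}.
\end{gather*}
By \eqref{normal},
$$f_1(\Psi u,\Psi v)=\frac{\vartheta(u)^\alpha\vartheta(v)^\beta}{k!}\,\chi\big(-\log\psi(\Psi u,\Psi v)\big)\,\tilde\sigma(u)\big[W(u,v;u)\big].$$
The function $W$ is holomorphic in $(u,v)$ and anti-holomorphic in $u'$. Uniformly in $u'$ and in the chart,
$$W(0,v;u')=v^{\otimes k}+O(|v|^{k+1}).$$
The leading term does not involve $u'$. So the Cauchy estimates in $u'$ show that $\bar\partial$ of $W(u,v;u)$ is $O(|v|^{k+1})$ at $u=0$.

The derivative of the cut-off factor is uniformly bounded, and at $u=0$ it vanishes unless $|v|\geq C^{-1}$. The factors $\vartheta$ and $\tilde\sigma$ are holomorphic. Finally, $|\vartheta(0)^\alpha\vartheta(v)^\beta\tilde\sigma(0)|^2\leq Cb$. Both estimates follow.
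\end{proof}

We use H\"ormander's theorem in the following form \cite{Ho,De}. Let $\varphi_0$ be smooth and strictly plurisubharmonic on a pseudoconvex domain, and let $\varphi_1$ be plurisubharmonic. If $\eta$ is a $\bar\partial$-closed $(0,1)$-form, then there is a solution of $\bar\partial h=\eta$ with
\begin{equation}\label{horm}
\int|h|^2e^{-\varphi_0-\varphi_1}\,dV\leq\int|\eta|^2_{i\partial\bar\partial\varphi_0}\,e^{-\varphi_0-\varphi_1}\,dV,
\end{equation}
provided that the right hand side is finite.

\begin{proposition}\label{onto}
The map $\cR_k:\cA_{k-1}\to A_{\alpha+\beta,k}$ is onto.
\end{proposition}

\begin{proof}
Put
$$\gamma(z,\zeta)=\sup\big\{|g(z)-g(\zeta)|:g\in H^\infty(\Omega),\ \|g\|_\infty\leq1\big\}.$$
By the Cauchy estimates, $\gamma$ is continuous and is locally $O(|z-\zeta|)$. Thus $\log\gamma$ is plurisubharmonic on $\Omega\times\Omega$. Clearly $\gamma\leq2$. In a normal chart at $z$, Proposition \ref{bergman} gives
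$$\gamma(z,\Psi v)\geq|F_z(\Psi v)|\geq C^{-1}|v|.$$

Apply \eqref{horm} on $\Omega\times\Omega$ with $\eta=\bar\partial f_1$ and
$$\varphi_0=(\alpha-1)\log B(z,z)+(\beta-1)\log B(\zeta,\zeta),\qquad\varphi_1=2(k+m)\log\gamma.$$
The form $i\partial\bar\partial\varphi_0$ dominates the product Bergman metric. By \eqref{measure}, $e^{-\varphi_0}dV$ is comparable to $d\nu$. By Lemma \ref{smooth}, the right hand side of \eqref{horm} is therefore at most
$$C\int_\Omega|\sigma|^2_{\alpha+\beta,k}\,d\mu\;\int_{r\B}|v|^{2-2m}\,dV(v)<\infty.$$

Let $h$ be the solution, and put $f=f_1-h$. This function is holomorphic. It lies in $L^2(\nu)$ by Lemma \ref{smooth} and the bound $\gamma\leq2$. Hence $f\in\cM$.

Now compare $f$ with the holomorphic function $f_0=\frac1{k!}\sigma(z)[(\zeta-z)^{\otimes k}]$. Near any point of the diagonal, $f_1-f_0=O(|\zeta-z|^{k+1})$. Consequently
$$|f-f_0|^2\,|\zeta-z|^{-2(k+m)}$$
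is locally integrable there. Expand $f-f_0$ in powers of $\zeta-z$. Terms of different degrees are orthogonal on spheres, and a non-zero term of degree $j$ is square integrable for this weight only if $j>k$. So $f-f_0$ vanishes to order $k+1$ along the diagonal. Therefore $f\in\cA_{k-1}$ and $\cR_kf=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The kernel of $\cR_k$ on $\cA_{k-1}$ is $\cA_k$. By Lemma \ref{bounded} and Proposition \ref{onto}, $\cR_k$ restricts to a bounded invertible operator from $\cS_k$ onto $A_{\alpha+\beta,k}$. For $f\in\cS_k$ and a polynomial $p$, the Leibniz rule gives
$$\cR_kP_{\cS_k}(pf)=\cR_k(pf)=p(z,z)\,\cR_kf.$$
This proves the first assertion. The second follows from Theorem \ref{general} when $\alpha+\beta\geq\tau_k$.
\end{proof}

\begin{remark}
Up to similarity, each piece depends only on $\alpha+\beta$. The same proof shows that the similarity intertwines the actions of all bounded holomorphic functions on $\Omega\times\Omega$.
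\end{remark}

\section{Local pieces and symmetric domains}

We keep the setting of Section 5.

\begin{lemma}\label{locsym}
If $\cS_2$ is local, then the Bergman metric of $\Omega$ is locally symmetric.
\end{lemma}

\begin{proof}
Fix $w\in\Omega$. Let $\mathcal N\subset\cS_2$ be the space of vectors representing the functionals
$$f\mapsto\big\langle(\cR_2P_{\cS_2}f)(w),\eta\big\rangle,\qquad\eta\in E_2.$$
The products of $B^\alpha(z,w)B^\beta(\zeta,w)$ with homogeneous quadratic polynomials in $\zeta-z$ belong to $\cA_1$. Their images under $\cR_2$ take every value in $E_2$ at $w$. Hence $\dim\mathcal N=\dim E_2$.

Put $p_j=\bar\partial_j\log B(\cdot,w)$ and $q_{ij}=\bar\partial_i\bar\partial_j\log B(\cdot,w)$. Since $\cK(w,w)$ is invertible, $p=(p_1,\ldots,p_m)$ is a coordinate system near $w$. By locality, each $v\in\mathcal N$ is a linear combination of the vectors $\bar\partial^{\,a}B^\alpha(\cdot,w)\otimes\bar\partial^{\,b}B^\beta(\cdot,w)$ with $|a|+|b|\leq2$. Near $(w,w)$, therefore,
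\begin{multline*}
\frac{v(z,\zeta)}{B^\alpha(z,w)B^\beta(\zeta,w)}=v_1(z)+\sum_j\ell_jp_j(\zeta)+\sum_{i,j}b_{ij}\,p_i(z)p_j(\zeta)\\
+\sum_{i,j}c_{ij}\big(q_{ij}+\beta p_ip_j\big)(\zeta).
\end{multline*}
Here $\ell_j,b_{ij},c_{ij}$ are constants and $(c_{ij})$ is symmetric. Using a basis of $\mathcal N$, we choose these data to depend linearly on $v$.

Since $v\in\cA_1$, the right hand side and its first derivatives in $\zeta$ vanish on the diagonal. In the coordinates $p$, this gives
$$\frac{\partial}{\partial p_l}\sum_{i,j}c_{ij}\big(q_{ij}+\beta p_ip_j\big)=-\ell_l-\sum_ib_{il}\,p_i .$$
Thus $\sum c_{ij}q_{ij}$ is a polynomial of degree at most $2$ in $p$. If $(c_{ij})=0$, then all $\ell_l$ and $b_{il}$ vanish. Then $v_1=0$ as well, and so $v=0$. The map $v\mapsto(c_{ij})$ is therefore injective, and by dimension it is onto the symmetric matrices. Hence every $q_{ij}$ is a polynomial of degree at most $2$ in $p$.

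This property is preserved by holomorphic changes of coordinates, and by multiplying $B$ by $h(z)\overline{h(w)}$. So we may use Bochner's normal form centred at $w$ \cite{Ca}:
$$\log B(u,u')=\langle u,u'\rangle+\sum_{|a|,|b|\geq2}\kappa_{ab}\,u^a\,\overline{u'}^{\,b}.$$
In these coordinates $p=u$, and we conclude that $\kappa_{ab}=0$ for $|a|=3$, $|b|=2$. Up to non-zero constants, these coefficients and their conjugates are the components at $w$ of the covariant derivative of the curvature tensor. Since $w$ was arbitrary, the curvature tensor is parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Assume (i). By Lemma \ref{chart}, metric balls of a fixed small radius are relatively compact, so the Bergman metric is complete. By Lemma \ref{locsym}, the universal cover $\tilde\Omega$ is a Hermitian symmetric space. It has no compact or Euclidean factor, because it maps locally biholomorphically to a bounded domain. So $\tilde\Omega$ is a product of irreducible bounded symmetric domains $\Omega_i$, each carrying a positive multiple $a_i$ of its Bergman metric.

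Let $\psi_i$ be the function $\psi$ of the Bergman kernel of $\Omega_i$. The pull-back of $\psi$ and the product $\prod_i\psi_i^{a_i}$ are real analytic on $\tilde\Omega\times\tilde\Omega$. They agree near the diagonal, since the diastasis is determined by the metric, and so they agree everywhere. The first function equals $1$ at any two points lying over the same point of $\Omega$. The second is less than $1$ off the diagonal. Hence the covering is trivial, which proves (iii).

Assume (iii). A biholomorphic map $\varphi$ between symmetric domains induces the unitary operator
$$f\mapsto(\det\varphi'(z))^\alpha(\det\varphi'(\zeta))^\beta f(\varphi z,\varphi\zeta).$$
This operator preserves the filtration $\cA_k$ and changes $\cR_k$ by an invertible pointwise factor. So it suffices to check locality at the centre $w=0$ of a circular realization. The rotations $f\mapsto f(e^{i\tau}z,e^{i\tau}\zeta)$ are then unitary and commute with $P_{\cS_k}$. They multiply $(\cR_kP_{\cS_k}f)(0)$ by $e^{ik\tau}$. This vector therefore depends only on the homogeneous part of $f$ of degree $k$, which proves (ii). Clearly (ii) implies (i).
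\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem{BFS} H. P. Boas, S. Fu and E. J. Straube, \emph{The Bergman kernel function: explicit formulas and zeroes}, Proc. Amer. Math. Soc. \textbf{127} (1999), 805--811.

\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem{CD} D. W. Catlin and J. P. D'Angelo, \emph{An isometric imbedding theorem for holomorphic bundles}, Math. Res. Lett. \textbf{6} (1999), 43--60.

\bibitem{Cl} J.-L. Clerc, \emph{Unitarizable vector-valued holomorphic discrete series and the Laplace transform: an example}, J. Lie Theory \textbf{33} (2023), 133--148.

\bibitem{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

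\bibitem{DGZ} F. Deng, Q. Guan and L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2679--2696.

\bibitem{En} M. Engli\v s, \emph{Weighted Bergman kernels and quantization}, Comm. Math. Phys. \textbf{227} (2002), 211--241.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{FR} S. H. Ferguson and R. Rochberg, \emph{Higher order Hilbert--Schmidt Hankel forms and tensors of analytic kernels}, Math. Scand. \textbf{96} (2005), 117--146.

\bibitem{Ga} L. G\aa rding, \emph{Linear hyperbolic partial differential equations with constant coefficients}, Acta Math. \textbf{85} (1951), 1--62.

\bibitem{GM} S. Ghara and G. Misra, \emph{Decomposition of the tensor product of two Hilbert modules}, arXiv:1906.03687.

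\bibitem{Gi} S. G. Gindikin, \emph{Invariant generalized functions in homogeneous domains}, Funct. Anal. Appl. \textbf{9} (1975), 50--52.

\bibitem{GK} R. E. Greene and S. G. Krantz, \emph{Stability properties of the Bergman kernel and curvature properties of bounded domains}, Ann. of Math. Stud. \textbf{100}, Princeton Univ. Press, 1981, 179--198.

\bibitem{Gu} O. G\"uler, \emph{Hyperbolic polynomials and interior point methods for convex programming}, Math. Oper. Res. \textbf{22} (1997), 350--377.

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{LM} A. Loi and R. Mossa, \emph{Berezin quantization of homogeneous bounded domains}, Geom. Dedicata \textbf{161} (2012), 119--128.

\bibitem{LZ} A. Loi and M. Zedda, \emph{K\"ahler--Einstein submanifolds of the infinite dimensional projective space}, Math. Ann. \textbf{350} (2011), 145--154.

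\bibitem{MSUZ} M. Micha{\l}ek, B. Sturmfels, C. Uhler and P. Zwiernik, \emph{Exponential varieties}, Proc. Lond. Math. Soc. \textbf{112} (2016), 27--56.

\bibitem{MU} G. Misra and H. Upmeier, \emph{Homogeneous vector bundles and intertwining operators for symmetric domains}, Adv. Math. \textbf{303} (2016), 1077--1121.

\bibitem{NA} N. Nikolov and L. Andreev, \emph{Boundary behavior of the squeezing functions of $\C$-convex domains and plane domains}, Internat. J. Math. \textbf{28} (2017), 1750031.

\bibitem{PZ} L. Peng and G. Zhang, \emph{Tensor products of holomorphic representations and bilinear differential operators}, J. Funct. Anal. \textbf{210} (2004), 171--192.

\bibitem{Po} D. Popovici, \emph{$L^2$ extension for jets of holomorphic sections of a Hermitian line bundle}, Nagoya Math. J. \textbf{180} (2005), 1--34.

\bibitem{SS} A. D. Scott and A. D. Sokal, \emph{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. \textbf{213} (2014), 323--392.

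\bibitem{VR} M. Vergne and H. Rossi, \emph{Analytic continuation of the holomorphic discrete series of a semi-simple Lie group}, Acta Math. \textbf{136} (1976), 1--59.

\bibitem{Ye} S.-K. Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. \textbf{221} (2009), 547--569.

\end{thebibliography}

\end{document}
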